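\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\state}{{\sf X}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Expect}{{\sf E}}
\newcommand{\clD}{{\cal D}}
\newcommand{\clE}{{\cal E}}
\newcommand{\clH}{{\cal H}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\Lv}{L_\infty^v}
\newcommand{\eps}{\varepsilon}
\newcommand{\opn}[1]{|\!|\!|#1|\!|\!|_v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Hidden Markov Approximation\\ Theorem for Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontoyiannis and Meyn showed that three properties of a diffusion with a continuous transition density and a reachable state are equivalent:
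\begin{itemize}
\item[(i)] a Lyapunov condition of Donsker--Varadhan type;
\item[(ii)] approximability of its resolvents, semigroup and invariant law by those of a finite-state hidden Markov model, in a weighted norm;
\item[(iii)] approximability of its resolvent by kernels of finite rank.
\end{itemize}
We give a short, self-contained proof. The model is obtained by discretizing a single transition kernel. All three approximations in (ii) then follow from one stronger estimate: the two semigroups are close in operator norm at all times outside an arbitrarily short initial interval.
\end{abstract}

\section{Introduction}

Let $\state\subset\RL^d$ be open and connected. The words ``compact'' and ``precompact'' always refer to the topology of $\state$. We study a diffusion $\bfPhi=\{\Phi(t):t\ge0\}$ on $\state$, governed by
\begin{equation}
d\Phi(t)=u(\Phi(t))\,dt+M(\Phi(t))\,dB(t),
\label{e:SDE}
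\end{equation}
with locally Lipschitz coefficients $u,M$ and a standard Brownian motion $B$. Its transition kernels are $P^t(x,A)=\Prob_x\{\Phi(t)\in A\}$, and its resolvents are
\[
R_\alpha=\int_0^\infty e^{-\alpha t}P^t\,dt,\quad\alpha>0,\qquad R:=R_1.
\]
Kernels act on functions to their right and on measures to their left, and $s\otimes\nu$ is the kernel $s(x)\nu(dy)$. The assumptions are those of Kontoyiannis and Meyn \cite{KM17}. The first two are in force throughout.
\begin{description}
\item[(A1)] From each initial state, \eqref{e:SDE} has a unique strong solution $\bfPhi$, which is a strong Markov process with continuous paths in $\state$.
\item[(A2)] For $t>0$ we have $P^t(x,dy)=p(t,x,y)\,dy$, where $p$ is continuous on $(0,\infty)\times\state\times\state$.
\end{description}

\subsection{Reachability, drift, and the approximation theorem}

Statements about long times need a reachable state.
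\begin{description}
\item[(A3)] Some $x_0\in\state$ has the following property: if $x\in\state$ and $O$ is an open neighborhood of $x_0$, then $P^t(x,O)>0$ for all large $t$.
\end{description}
For real-valued $f,g$, we write $\clD f=g$ if $f(\Phi(t))-\int_0^tg(\Phi(s))\,ds$ is a local martingale from every initial state. On $C^2$ functions, It\^o's formula gives $\clD=u\cdot\nabla+\frac12{\rm trace}(MM^{\sf T}\nabla^2)$. The nonlinear generator is $\clH(V)=e^{-V}\clD e^V$. Call a real-valued function on $\state$ \emph{coercive} if it is continuous and its sublevel sets are compact. The drift condition, which descends from \cite{DV}, reads as follows.
\begin{description}
\item[(A4)] There are coercive functions $V>0$ and $W\ge1$, a compact set $C$, and positive constants $\delta_0,b$, such that
\begin{equation}
\clH(V)\le-\delta_0W+b\,\IND_C.
\tag{DV3}
\end{equation}
\end{description}

For a weight $v\ge1$, the norms of a function $g$, a signed measure $\mu$ and a kernel $K$ are
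\[
\|g\|_v=\sup_x\frac{|g(x)|}{v(x)},\qquad
\|\mu\|_v=|\mu|(v),\qquad
\opn{K}=\sup_x\frac{\|K(x,\cdot)\|_v}{v(x)}.
\]
The last is the operator norm on the space $\Lv$ of measurable functions with $\|g\|_v<\infty$. In particular, $\|\mu\|_1$ is the total variation of $\mu$.

The approximating semigroups are $Q^t=e^{t\clE}$, where
\begin{equation}
\clE=\kappa(K-I),\qquad
K=\IND_{C_0}\otimes\nu_1+\sum_{i,j=1}^Nr_{ij}\,\IND_{C_i}\otimes\nu_j.
\label{e:E}
\end{equation}
Here $C_1,\dots,C_N$ are disjoint precompact sets, $C_0$ is the rest of $\state$, each $\nu_j$ is a probability measure with $\nu_j(C_j)=1$, the matrix $(r_{ij})$ is stochastic, and $\kappa\ge0$. We write $T_\alpha=\int_0^\infty e^{-\alpha t}Q^t\,dt$.

The following is the main theorem of \cite{KM17} (Theorem~1.2 there; we use the numbering of the arXiv version).

\begin{theorem}
\label{t:main}
{\sc [(DV3) $\Leftrightarrow$ HMM approximation]}
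Under {\rm(A1)--(A3)}, the following two statements are equivalent.
\begin{itemize}
\item[\rm(i)] Condition {\rm(A4)} holds.
\item[\rm(ii)] There is a coercive weight $v\ge1$ such that, for all $\eps>0$ and $\delta\in(0,1)$, some generator of the form \eqref{e:E} has these three properties:
\begin{itemize}
\item[\rm(a)] $\opn{R_\alpha-T_\alpha}\le\eps$ for $\delta\le\alpha\le\delta^{-1}$;
\item[\rm(b)] $\|P^tg-Q^tg\|_v\le\eps(\|g\|_v+\|\clD^2g\|_v)$ for all $t\ge0$ and all compactly supported $C^4$ functions $g$;
\item[\rm(c)] $\{P^t\}$ and $\{Q^t\}$ each have exactly one invariant probability measure, $\pi$ and $\varpi$ respectively, and $\|\pi-\varpi\|_v\le\eps$.
\end{itemize}
\end{itemize}
When {\rm(i)} holds, one may take $v=e^V$ in {\rm(ii)}.
\end{theorem}

\begin{proof}
Corollary~\ref{t:abc} gives (i) $\Rightarrow$ (ii), and Corollary~\ref{t:back} gives (ii) $\Rightarrow$ (i).
\end{proof}

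Since the coefficients are only locally Lipschitz, $\clD^2g$ need not exist; in that case the right side of (b) is read as $+\infty$. We also prove (b) with $\clD g$ in place of $\clD^2g$, for every compactly supported $C^2$ function. That version needs no such convention.

\subsection{The hidden Markov model and the method of proof}

The process generated by \eqref{e:E} moves at the points of a Poisson process of rate $\kappa$. From the cell $C_i$ it selects an index $j$ with probability $r_{ij}$ (or $j=1$ if $i=0$), and draws its new position from $\nu_j$. The index is the hidden state.

The proof in \cite{KM17}, the only earlier one we know of, passes through an intermediate jump process with the Yosida generator $\kappa(\kappa R_\kappa-I)$. It truncates the resolvent in a second weighted norm, compares three families of resolvents by power series, and compares the semigroups in two further steps. It also applies the ergodic theorem of \cite{DMT} to each of the three processes.

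Here we take $\kappa=1/h$ and let $K$ be a discretization of $P^h$. Then $Q^t=\Expect K^{J}$, where $J$ is Poisson with mean $t/h$. The powers $K^n$ stay close to $P^{nh}$ because $\bfPhi$ forgets its initial state, and $P^{hJ}$ is close to $P^t$ because $hJ/t$ is close to $1$. For any given $\eta\in(0,1)$, this produces a model with
\begin{equation}
\sup_{t\ge\eta}\opn{P^t-Q^t}\le3\eta.
\label{e:key}
\end{equation}
Integrating \eqref{e:key} in $t$ gives (a), letting $t\to\infty$ gives (c), and adding a bound for $t\le\eta$ gives (b). No ergodic theory is needed for the approximating process. This also avoids a difficulty in \cite[Proposition~3.8]{KM17}, where the constant obtained depends on the mixing rate of the model being chosen.

The ingredients have precedents. That a bound like \eqref{e:drift} below leads to compactness is known from \cite{Wu,RB,KM05,FRS}. The proof of Lemma~\ref{t:mix} is the argument of Hairer and Mattingly \cite{HM}, preceded by a compactness step. Discretizing a density from below and returning the lost mass to a fixed place follows Herv\'e and Ledoux \cite{HL}. The Poisson average is Hille's exponential formula \cite{HP}, and the telescoping comparison of powers is standard in perturbation theory \cite{Kar,SS}. For the converse we keep the idea of \cite{KM17} of applying $R$ to a sum of tails of $v$. We add a term that makes the result coercive, in the spirit of the converses to Khas'minskii's test in \cite{MV,Spi}. Nothing from these works is assumed in the proofs.

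\subsection{Separability and compactness}

The resolvent $R$ is called \emph{$v$-separable} if it is bounded on $\Lv$ and is a limit, in operator norm, of finite-rank Markov kernels $T$, each having all its rows $T(x,\cdot)$ carried by one compact set. The remaining main results of \cite{KM17} (Theorems~1.5 and~1.6 there) come out of the same argument.

\begin{theorem}
\label{t:sep}
{\sc [(DV3) $\Leftrightarrow$ $v$-Separability]}
Under {\rm(A1)} and {\rm(A2)}, condition {\rm(A4)} holds if and only if $R$ is $v$-separable for some coercive $v\ge1$. Under {\rm(A4)} one may take $v=e^V$, and the nonzero spectrum of $R$ on $\Lv$ consists of isolated eigenvalues of finite multiplicity.
\end{theorem}

\begin{proof}
Assume (A4). By Lemmas~\ref{t:drift} and~\ref{t:cont}, $t\mapsto P^t$ is bounded and norm continuous on $(0,\infty)$. So $R$ is a norm limit of finite convex combinations of kernels $P^h$ with $h>0$, and Proposition~\ref{t:disc} approximates each of these. Thus $R$ is $v$-separable, hence compact, and the Riesz--Schauder theorem gives the statement on the spectrum.

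Conversely, each approximating kernel $T$ annihilates $(v-r)^+$ for large $r$. Therefore $\|R(v-r)^+\|_v\to0$ as $r\to\infty$, and Proposition~\ref{t:converse} applies.
\end{proof}

Section~\ref{s:semi} collects three properties of $\{P^t\}$. Section~\ref{s:approx} constructs the model and proves the approximations. The Lyapunov function for the converse is built in the Appendix.

\section{Continuity and Ergodicity of the Semigroup}
\label{s:semi}

Two elementary facts are used repeatedly. First, by (A2) and Scheff\'e's lemma, $(t,x)\mapsto P^t(x,\cdot)$ is continuous in total variation on $(0,\infty)\times\state$. In particular, $P^tf$ (for $t>0$) and $Rf$ are continuous when $f$ is bounded and measurable.

Second, let $v\ge1$ be coercive, and write $f=o(v)$ if $f(x)/v(x)\to0$ as $v(x)\to\infty$. Splitting $\state$ into a large sublevel set of $v$ and its complement shows that
\begin{equation}
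f_n\to0\text{ locally uniformly and }\sup_n|f_n|=o(v)
\quad\Longrightarrow\quad\|f_n\|_v\to0.
\label{e:dom}
\end{equation}

From here until the end of Section~\ref{s:unif}, we assume (A4) and set $v=e^V$.

\subsection{Drift and continuity}

\begin{lemma}
\label{t:drift}
For each $\lambda>0$ there is a constant $c_\lambda>0$ such that
\begin{equation}
P^tv\le e^{-\lambda t}v+c_\lambda,\qquad t\ge0.
\label{e:drift}
\end{equation}
Consequently $\opn{P^t}\le m:=1+c_1$ for all $t$, and $\sup_{t\ge s}P^tv=o(v)$ for each $s>0$.
\end{lemma}

\begin{proof}
By (DV3), $\clD v+\lambda v\le(\lambda+b-\delta_0W)v$. The right side is continuous and is negative outside a compact set, so it is at most $\lambda c_\lambda$ for some $c_\lambda>0$. Integration by parts shows that $e^{\lambda t}[v(\Phi(t))-c_\lambda]$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives \eqref{e:drift}. For the consequences, take $\lambda=1$ and $\lambda\to\infty$, respectively.
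\end{proof}

We will need Dynkin's formula in the form
\begin{equation}
P^tf=f+\int_0^tP^s\clD f\,ds,\qquad\text{for bounded $f$ with }\clD f\in\Lv.
\label{e:dynkin}
\end{equation}
It holds because, on $[0,t]$, the local martingale defining $\clD f$ is dominated by the integrable variable $\sup|f|+\|\clD f\|_v\int_0^tv(\Phi(s))\,ds$.

\begin{lemma}
\label{t:cont}
For $t>0$ the function $P^tv$ is continuous, and the map $t\mapsto P^t$ is continuous on $(0,\infty)$ in the norm $\opn{\cdot}$.
\end{lemma}

\begin{proof}
Let $(t_n,x_n)\to(t,x)$ with $t_n>s:=t/2>0$, and put $\mu_n=P^{t_n-s}(x_n,\cdot)-P^{t-s}(x,\cdot)$. Then $\|\mu_n\|_1\to0$, while $\|\mu_n\|_v\le m[v(x_n)+v(x)]$ stays bounded. By \eqref{e:drift},
\[
\|P^{t_n}(x_n,\cdot)-P^t(x,\cdot)\|_v=\|\mu_nP^s\|_v\le e^{-\lambda s}\|\mu_n\|_v+c_\lambda\|\mu_n\|_1.
\]
Letting $n\to\infty$ and then $\lambda\to\infty$, we see that $(t,x)\mapsto P^t(x,\cdot)$ is continuous in $\|\cdot\|_v$. This gives the first claim. It also shows that $f_n(x)=\|P^{t_n}(x,\cdot)-P^t(x,\cdot)\|_v$ tends to zero locally uniformly. Since $f_n\le2\sup_{t'\ge s}P^{t'}v=o(v)$, the second claim follows from \eqref{e:dom}.
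\end{proof}

\subsection{Ergodicity}

\begin{lemma}
\label{t:mix}
Assume also {\rm(A3)}. There are positive constants $B_0,\beta$ such that
\begin{equation}
\|\mu P^t\|_v\le B_0e^{-\beta t}\|\mu\|_v,\qquad t\ge0,
\label{e:mix}
\end{equation}
for all signed measures with $\mu(\state)=0$ and $\|\mu\|_v<\infty$. There is a unique invariant probability measure $\pi$. It satisfies $\pi(v)<\infty$, and $\opn{P^t-1\otimes\pi}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $t>0$ let $d_t(x,y)=\|P^t(x,\cdot)-P^t(y,\cdot)\|_1\le2$. This is continuous in $(x,y)$ and nonincreasing in $t$. As $d_1(x_0,x_0)=0$, there is an open neighborhood $O$ of $x_0$ with $d_1<2$ on $O\times O$. For any $x,y$ and large $t$, (A3) then gives
\[
d_{t+1}(x,y)\le\iint d_1(x',y')\,P^t(x,dx')\,P^t(y,dy')<2.
\]
So the open sets $\{d_t<2\}$ increase to $\state\times\state$. By compactness there are $\tau\ge1$ and $\gamma>0$ with $d_\tau\le2-\gamma$ on $S=\{(x,y):v(x)+v(y)\le8c_1\}$.

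Put $a=2c_1/\gamma$ and $w=v+a$. Since $P^\tau v\le v/2+c_1$,
\begin{align*}
\|P^\tau(x,\cdot)-P^\tau(y,\cdot)\|_w
&\le\tfrac12[v(x)+v(y)]+2c_1+a\,d_\tau(x,y)\\
&\le\tfrac34[v(x)+v(y)]+2a\\
&\le\rho\,[w(x)+w(y)],\qquad\text{where }\rho=\frac{3/4+a}{1+a}<1.
\end{align*}
The second line uses $2c_1+ad_\tau\le2a$ on $S$, and $2c_1\le\frac14[v(x)+v(y)]$ off $S$. The third uses $v\ge1$.

A nonzero $\mu$ of total mass zero can be scaled so that its positive and negative parts are probability measures. Integrating the last bound against $\mu_+(dx)\mu_-(dy)$ gives $\|\mu P^\tau\|_w\le\rho\|\mu\|_w$. Since $v\le w\le(1+a)v$, iteration gives $\|\mu P^t\|_v\le m(1+a)\rho^{\lfloor t/\tau\rfloor}\|\mu\|_v$, which proves \eqref{e:mix}.

Taking $\mu=P^s(x_0,\cdot)-\delta_{x_0}$, whose norm is bounded in $s$, shows that $P^t(x_0,\cdot)$ is Cauchy in $\|\cdot\|_v$ as $t\to\infty$. Its limit $\pi$ is an invariant probability measure with $\pi(v)<\infty$. Taking $\mu=\delta_x-\pi$ gives $\opn{P^t-1\otimes\pi}\le B_0[1+\pi(v)]e^{-\beta t}$. In particular $P^t(x,A)\to\pi(A)$ for all $x$ and $A$, so $\pi$ is unique by bounded convergence.
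\end{proof}

\section{Finite-Rank Approximations}
\label{s:approx}

We first approximate one kernel $P^h$, then the whole semigroup, and finally turn to the converse.

\subsection{Discretization of a transition kernel}

\begin{proposition}
\label{t:disc}
For each $h>0$ there are kernels $K_n$ of the form \eqref{e:E} such that $\opn{P^h-K_n}\to0$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_N$ be the half-open dyadic cubes of side $2^{-n}$ whose closures lie in $\{v<n\}$, and let $\nu_j$ be the uniform law on $C_j$. These cubes cover any given compact set once $n$ is large. Number them so that $C_1$ contains a point $x_*$ fixed in advance; then $\nu_1(v)\to v(x_*)$ as $n\to\infty$.

On $C_i\times C_j$, for $i,j\ge1$, let $p_n$ equal the infimum of $p(h,\cdot,\cdot)$ over that set. Elsewhere let $p_n=0$. Define
\[
G_n(x,dy)=p_n(x,y)\,dy,\qquad K_n=G_n+(1-G_n1)\otimes\nu_1.
\]
Since $0\le G_n\le P^h$, the kernel $K_n$ is Markov. Its row is $\nu_1$ for $x\in C_0$, and is a fixed mixture of the $\nu_j$ for $x\in C_i$. So it has the form \eqref{e:E}.

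Put $f_n=(P^h-G_n)v\ge0$. As $1-G_n1=(P^h-G_n)1\le f_n$, we have
\[
\opn{P^h-K_n}\le[1+\nu_1(v)]\,\|f_n\|_v.
\]
If $x_n\to x$ in $\state$, then $p_n(x_n,y)\to p(h,x,y)$ for every $y$, by (A2). Fatou's lemma and Lemma~\ref{t:cont} give
\[
\liminf_nG_nv(x_n)\ge P^hv(x)=\lim_nP^hv(x_n).
\]
Thus $f_n(x_n)\to0$ along every convergent sequence, so $f_n\to0$ locally uniformly. Since $f_n\le P^hv=o(v)$, \eqref{e:dom} yields $\|f_n\|_v\to0$.
\end{proof}

\subsection{Uniform approximation in time}
\label{s:unif}

\begin{proposition}
\label{t:key}
Assume {\rm(A1)--(A4)}. For each $\eta\in(0,1)$ there is a generator $\clE$ of the form \eqref{e:E} that satisfies \eqref{e:key}, together with the bounds
\begin{equation}
\sup_{t\ge0}\opn{Q^t}\le2m,\qquad
\|\clE g\|_v\le\|g\|_v+m\|\clD g\|_v,
\label{e:aux}
\end{equation}
the second for all compactly supported $C^2$ functions $g$.
\end{proposition}

\begin{proof}
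\emph{Choice of $h$.}
By Lemmas~\ref{t:cont} and~\ref{t:mix}, $P^t$ is norm continuous for $t>0$ and has a norm limit as $t\to\infty$. It is therefore a uniformly continuous function of $\log t$ for $t\ge\eta/2$. So there is $\theta\in(0,\frac12)$ such that $\opn{P^s-P^t}\le\eta$ whenever $t\ge\eta$ and $|s-t|\le\theta t$.

Set $h=\theta^2\eta^2/(2m)$, and let $J$ be Poisson with mean $t/h$. Then $hJ$ has mean $t$ and variance $ht$, and Chebyshev's inequality gives
\begin{equation}
\Expect\,\opn{P^{hJ}-P^t}\le\eta+2m\,\frac{h}{\theta^2t}\le2\eta,\qquad t\ge\eta.
\label{e:poisson}
\end{equation}

\emph{Choice of $K$.}
By Proposition~\ref{t:disc}, choose $K$ so that $\Delta=K-P^h$ satisfies
\[
\opn{\Delta}\le\min\Bigl\{h,\ \frac{\eta(1-e^{-\beta h})}{2mB_0}\Bigr\}.
\]
The rows of $\Delta$ have total mass zero, so \eqref{e:mix} gives $\sum_{j\ge0}\opn{\Delta P^{jh}}\le\eta/(2m)$. Now use the identity
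\[
K^n-P^{nh}=\sum_{j=0}^{n-1}K^j\Delta P^{(n-1-j)h}.
\]
If $\opn{K^j}\le2m$ for all $j<n$, it shows that $\opn{K^n-P^{nh}}\le\eta$, and hence that $\opn{K^n}\le m+\eta\le2m$. By induction, both bounds hold for all $n\ge0$.

\emph{The model.}
Let $\clE=(K-I)/h$, so that $Q^t=\Expect K^J$. Then $\opn{Q^t}\le2m$ and $\opn{Q^t-\Expect P^{hJ}}\le\eta$. Combined with \eqref{e:poisson}, this is \eqref{e:key}. Finally, \eqref{e:dynkin} gives $\clE g=h^{-1}\Delta g+h^{-1}\int_0^hP^s\clD g\,ds$, which proves the second bound in \eqref{e:aux}.
\end{proof}

\begin{corollary}
\label{t:abc}
Assume {\rm(A1)--(A4)}, and let $\eps>0$ and $\delta\in(0,1)$. For all small enough $\eta$, the generator of Proposition~\ref{t:key} satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{t:main}.
\end{corollary}

\begin{proof}
We bound each error by $\eta$ times a constant that does not depend on $\eta$.

(a) Splitting the integral at $t=\eta$, we get for every $\alpha\ge\delta$,
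\[
\opn{R_\alpha-T_\alpha}\le\int_0^\infty e^{-\alpha t}\opn{P^t-Q^t}\,dt\le3\eta\,(m+\delta^{-1}).
\]

(b) Let $g$ be $C^2$ with compact support. For $t\le\eta$, write $P^tg-Q^tg=\int_0^t(P^s\clD g-Q^s\clE g)\,ds$ and apply \eqref{e:aux}. For $t\ge\eta$, apply \eqref{e:key}. In both cases,
\[
\|P^tg-Q^tg\|_v\le3m^2\eta\,(\|g\|_v+\|\clD g\|_v).
\]
If $\clD^2g\in\Lv$, then \eqref{e:dynkin}, applied to $g$ and to $\clD g$, gives
\[
P^1g=g+\clD g+\int_0^1(1-s)P^s\clD^2g\,ds.
\]
Hence $\|g\|_v+\|\clD g\|_v\le3m(\|g\|_v+\|\clD^2g\|_v)$, an inequality of Landau--Kolmogorov type. So (b) holds with the constant $9m^3\eta$.

(c) Take $\eta\le\frac16$. A probability measure $\varpi$ is invariant for $\{Q^t\}$ exactly when $\varpi K=\varpi$. Any such measure is a mixture of the $\nu_j$, so $\varpi(v)<\infty$. One exists, namely $\sum_iq_i\nu_i$ for a stationary probability vector $q$ of the finite matrix $(r_{ij})$.

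If $\mu$ is a signed measure with $\|\mu\|_v<\infty$ that is invariant for $\{Q^t\}$, then \eqref{e:key} gives $\|\mu-\mu P^t\|_v\le3\eta\|\mu\|_v$ for $t\ge\eta$. Letting $t\to\infty$,
\[
\|\mu-\mu(\state)\pi\|_v\le3\eta\|\mu\|_v.
\]
Applied to the difference of two invariant probability measures, this shows that the difference is zero. Applied to $\varpi$, it gives $\|\varpi-\pi\|_v\le3\eta[\pi(v)+\|\varpi-\pi\|_v]$, and so $\|\varpi-\pi\|_v\le6\eta\,\pi(v)$.
\end{proof}

\subsection{The converse}

We now drop (A4), and let $v\ge1$ be any coercive function. The next result is proved in the Appendix.

\begin{proposition}
\label{t:converse}
Assume {\rm(A1)} and {\rm(A2)}, and suppose that $\|R(v-r)^+\|_v\to0$ as $r\to\infty$. Then {\rm(A4)} holds for a pair $V_-,W_-$ with $e^{V_-}\in\Lv$.
\end{proposition}

\begin{corollary}
\label{t:back}
In Theorem~\ref{t:main}, statement {\rm(ii)} implies {\rm(i)}.
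\end{corollary}

\begin{proof}
Fix $\eps>0$ and take a generator satisfying (a). If $f\in\Lv$ vanishes outside $C_0$, then $Kf=0$, and so $T_1f=f/(1+\kappa)$. Since $\state$ is not compact, $C_0$ contains a point $x$. For $f=\IND_{\{x\}}$ we have $Rf=0$ by (A2), so (a) with $\alpha=1$ forces $1/(1+\kappa)\le\eps$.

For large $r$, the function $f=(v-r)^+$ also vanishes outside $C_0$, and $\|f\|_v\le1$. Hence $\|Rf\|_v\le\eps+1/(1+\kappa)\le2\eps$. As $\eps$ was arbitrary, Proposition~\ref{t:converse} applies.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition~\ref{t:converse}}

The Lyapunov function will be $e^{V_-}=RF$, where $F$ is much larger than $v$ at infinity but $RF\in\Lv$. A sum of tails of $v$ has these two properties, and is the choice made in \cite[Appendix~B]{KM17}. It does not by itself make $RF$ coercive, as (A4) requires. For example, for $d\Phi=-\Phi^3dt+dB$ and $v=(2+x^2)^{1/2}$, the bounded function $-v^{-1/2}$ has drift asymptotic to $-\frac12v^{3/2}$, so even $R(v^{3/2})$ is bounded. Steps 1 and 2 supply the additional term.

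We use one consequence of It\^o's formula. Let $L$ be a compact subset of an open set $O\subset\state$, and let $\sigma$ be the exit time from $O$. Choose a $C^2$ function $\chi:\state\to[0,1]$ with compact support in $O$ and $\chi=1$ on $L$. Then
\begin{equation}
\Prob_x\{\sigma\le s\}\le1-\Expect_x\chi(\Phi(s\wedge\sigma))\le s\sup|\clD\chi|,\qquad x\in L.
\label{e:exit}
\end{equation}

\medskip\noindent\emph{Step 1: Hitting times.}
Let $\sigma_r=\inf\{t\ge0:v(\Phi(t))\ge r\}$ and $\phi_r(x)=\Expect_xe^{-\sigma_r}$. The first hitting time of $\{v\ge r\}$ from time $s$ onward is at least $\sigma_r$, with equality when $\sigma_r>s$. By the Markov property,
\begin{equation}
0\le\phi_r(x)-e^{-s}P^s\phi_r(x)\le\Prob_x\{\sigma_r\le s\}.
\label{e:exc}
\end{equation}
By (A1), $\sigma_r\uparrow\infty$ as $r\to\infty$, so $\phi_r\downarrow0$ pointwise. For $s>0$ the functions $P^s\phi_r$ are continuous, so by Dini's theorem they decrease to zero locally uniformly. If $L$ is a compact subset of $\{v<r_0\}$, then \eqref{e:exc} gives
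\[
\limsup_{r\to\infty}\,\sup_L\phi_r\le\sup_{x\in L}\Prob_x\{\sigma_{r_0}\le s\}.
\]
The right side tends to zero with $s$, by \eqref{e:exit}. Thus $\phi_r\to0$ locally uniformly, and $\|\phi_r\|_v\to0$ by \eqref{e:dom}. We can therefore choose $0<r_1<r_2<\cdots$, tending to infinity, with
\begin{equation}
\|R(v-r_n)^+\|_v+\|\phi_{r_n}\|_v\le2^{-n}.
\label{e:rn}
\end{equation}

\medskip\noindent\emph{Step 2: Potentials.}
The shell $A_n=\{r_{n+1}\le v\le r_{n+2}\}$ is a compact subset of the open set $\{v>r_n\}$, on which $\phi_{r_n}=1$. By \eqref{e:exit} there is $s_n>0$ such that $e^{-t}P^t\phi_{r_n}\ge\frac12$ on $A_n$ for all $t\le s_n$. Following the usual approximation of an excessive function by potentials \cite{BG}, put
\[
f_n=\frac{\phi_{r_n}-e^{-s_n}P^{s_n}\phi_{r_n}}{s_n},
\qquad\text{so that}\qquad
Rf_n=\frac1{s_n}\int_0^{s_n}e^{-t}P^t\phi_{r_n}\,dt.
\]
By \eqref{e:exc}, $f_n$ is bounded and nonnegative, and $Rf_n\le\phi_{r_n}$. Also $Rf_n\ge\frac12$ on $A_n$.

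\medskip\noindent\emph{Step 3: The Lyapunov function.}
Define
\[
W_-=2+\sum_{n\ge1}(1-r_n/v)^+,\qquad F=W_-v+\sum_{n\ge1}nf_n.
\]
The first sum is locally finite and tends to infinity with $v$, so $W_-$ is coercive. Let
\[
v_-:=RF=2Rv+\sum_{n\ge1}\bigl[R(v-r_n)^++nRf_n\bigr].
\]
By \eqref{e:rn}, $Rv$ is the $\Lv$-limit of the bounded continuous functions $R(v\wedge r_n)$. So $Rv$ is continuous, and hence so is every term of the series. The series converges in $\Lv$, again by \eqref{e:rn}. Thus $v_-$ is continuous and $c:=\|v_-\|_v<\infty$. Moreover $v_-\ge2$ everywhere and $v_-\ge n/2$ on $A_n$. It follows that $V_-=\log v_-$ is positive and coercive.

Since $RF$ is finite, the set $\{F=\infty\}$ is null for every $R(x,\cdot)$. Redefine $F=W_-v$ on that set; this does not change $v_-$. By the Markov property,
\[
Y(t)=e^{-t}v_-(\Phi(t))+\int_0^te^{-s}F(\Phi(s))\,ds
\]
is the conditional expectation of $\int_0^\infty e^{-s}F(\Phi(s))\,ds$ given the past up to time $t$. It is therefore a continuous martingale. Integration by parts gives
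\[
v_-(\Phi(t))-\int_0^t(v_--F)(\Phi(s))\,ds=v_-(\Phi(0))+\int_0^te^s\,dY(s),
\]
so $\clD v_-=v_--F$. Using $F\ge W_-v$ and $v_-\le cv$, we conclude that
\[
\clH(V_-)=1-\frac{F}{v_-}\le1-\frac{W_-}{c}\le-\frac{W_-}{2c}+\IND_{\{W_-\le2c\}}.
\]
This is (DV3), with the compact set $C=\{W_-\le2c\}$. \qed

\end{document}
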